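\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Sbb}{{\mathbb{S}}}
\newcommand{\Vbb}{{\mathbb{V}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bb}{{\mathbf{b}}}
\newcommand{\csm}{c_{\text{\rm SM}}}
\newcommand{\cma}{c_{\text{\rm Ma}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Eu}{Eu}

\title[Positive formulas for Chern classes]
{Positive formulas for Chern classes of Schubert cells and varieties}
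\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain subtraction-free formulas, in terms of Bruhat chains and
increasing tableaux, for characteristic classes in Grassmannians. They
compute the Chern-Mather class of every Schubert variety, and the
Chern-Schwartz-MacPherson class of every Schubert cell whose diagram has
(nearly) distinct rows. For an arbitrary cell, they compute the
coefficients of all subdiagrams containing the first row or the first
column.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A partition $\alpha=(\alpha_1\ge\dots\ge\alpha_d\ge 0)$ determines a
Schubert variety $\Sbb(\alpha)$, of dimension $|\alpha|$, in the
Grassmannian $G_d(V)$ of a sufficiently large complex vector space. The
Chern-Schwartz-MacPherson (`CSM') class of its open cell
$\Sbb(\alpha)^\circ$, and its Chern-Mather class, have expansions
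$$\csm(\Sbb(\alpha)^\circ)=\sum_{\beta\le\alpha}
\gamma_{\alpha,\beta}[\Sbb(\beta)],\qquad
\cma(\Sbb(\alpha))=\sum_{\beta\le\alpha}\eta_{\alpha,\beta}[\Sbb(\beta)].$$
The main theorem of Aluffi and Mihalcea in \cite{AM09} computes
$\gamma_{\alpha,\beta}$ as a coefficient of a rational function, or
equivalently as a sum of binomial determinants of both signs. They
conjectured that $\gamma_{\alpha,\beta}\ge 0$, and Huh \cite{Huh16} proved
this geometrically. One would like a formula in which positivity can be
seen. Such formulas were found for diagrams $\alpha$ with two rows in
\cite{AM09}, and with three rows in \cite{Mih15}. Here we give positive
formulas with no bound on the number of rows.

Some notation is needed for the statements. Permutations act on the
positive integers and move finitely many of them. We let $\Inv(u)$ be the
set of pairs $i<j$ with $u(i)>u(j)$, and $\ell(u)$ its cardinality. The
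{\em code\/} of $u$ is the sequence $c_i(u)=\#\{j:(i,j)\in\Inv(u)\}$. The
permutation $1\times u$ fixes $1$ and sends $i+1$ to $u(i)+1$. We write
$r_{ij}$ for the transposition of $i<j$, and $r_i=r_{i,i+1}$.

The covering relation $u\lessdot ur_{ij}$ of the Bruhat order holds when
$u(i)<u(j)$ and no $u(k)$ with $i<k<j$ lies between these two values. For
such a cover, put
$$A=\#\{i<k<j: u(k)>u(j)\},\qquad B=\#\{i<k<j: u(k)<u(i)\}.$$
Setting $\alpha_i=0$ for $i>d$, we give the cover the {\em weight\/}
$$\omega_\alpha(u,ur_{ij})=\alpha_i-\alpha_j+A-B,$$
and we define
$$W_\alpha(v,u)=\frac 1{k!}\sum_{v=u_0\lessdot\dots\lessdot u_k=u}
\omega_\alpha(u_0,u_1)\cdots\omega_\alpha(u_{k-1},u_k),
\qquad k=\ell(u)-\ell(v).$$
This is $0$ if there is no such chain.

An {\em increasing tableau\/} of shape $\beta$ is a filling by positive
integers which increases strictly along rows and columns. Its {\em word\/}
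$(i_1,\dots,i_k)$ lists the first row in decreasing order, then the second
row in decreasing order, and so on. If $\ell(u)=\ell(w)+|\beta|$, let
$a_\beta(u,w)$ be the number of increasing tableaux of shape $\beta$ whose
word satisfies $u=r_{i_1}\cdots r_{i_k}w$. Otherwise let $a_\beta(u,w)=0$.

Finally, let $w_\alpha$ be the permutation with code $\alpha$, and consider
the finite sets
$$C_\alpha=\{u: c_i(u)\le\alpha_i\ \forall i\},\qquad
I_\alpha=\{u:\Inv(u)\subset\Inv(w_\alpha)\}.$$
We call $\alpha$ {\em nearly strict\/} if its nonzero parts satisfy
$\alpha_i-\alpha_j\ge j-i-1$ for $i<j$. Every partition with distinct
nonzero parts is nearly strict.

\begin{theorem}\label{main}
If $\alpha$ is nearly strict, then for all $\beta$
$$\gamma_{\alpha,\beta}=\sum_{v,u\in C_\alpha}
W_\alpha(v,u)\,a_\beta(u,1\times v).$$
Every chain contributing to this sum lies in $C_\alpha$, and each of its
covers has positive weight.
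\end{theorem}

Removing the shift $v\mapsto 1\times v$ leads to Chern-Mather classes, and
here no hypothesis is needed.

\begin{theorem}\label{mather}
For all partitions $\alpha$ and $\beta$,
$$\eta_{\alpha,\beta}=\sum_{v,u\in I_\alpha}W_\alpha(v,u)\,a_\beta(u,v).$$
Every chain contributing to this sum lies in $I_\alpha$, and each of its
covers has positive weight.
\end{theorem}

This result applies in turn to the CSM class of an arbitrary cell. Let
$\cS$ be the tautological subbundle, and let $\alpha^-$ be obtained from
$\alpha$ by deleting the first column. In Definition~\ref{mult} we
introduce integers $m_{\alpha,\mu}$, given as explicit sums of products of
positive integers.

\begin{theorem}\label{allcells}
For every partition $\alpha$,
$$c(\cS^\vee)\cap\csm(\Sbb(\alpha)^\circ)
=\sum_\mu m_{\alpha,\mu}\,\cma(\Sbb(\mu)).$$
If $\beta$ has as many nonzero parts as $\alpha$, then
$$\gamma_{\alpha,\beta}=\sum_\mu m_{\alpha^-,\mu}\sum_{v,u\in I_\mu}
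W_\mu(v,u)\,a_{\beta^-}(u,v).$$
\end{theorem}

Transposing both diagrams does not change $\gamma_{\alpha,\beta}$. So we
also obtain positive formulas when the transpose $\alpha^t$ is nearly
strict, and when $\beta_1=\alpha_1$. We do {\em not\/} obtain a positive
formula for every pair $(\alpha,\beta)$: for instance, $\alpha=(3,3,3)$,
$\beta=(2,2)$ is outside the scope of these statements. The obstacle is
described in \S\ref{limits}.

\begin{example}
Let $\alpha=(2,1)$, so that $C_\alpha=I_\alpha=S_3$. The cover
$132\lessdot 231$ has weight $3$, and the other seven covers have weight
$1$. Abbreviate $[\Sbb(\beta)]$ by $[\beta]$. In Theorem~\ref{main}, the
permutation $v=123$ contributes $[2,1]+[2]+2[1,1]+2[1]+[0]$, and $v=213$
contributes $[2]+[1]$. No other $v$ contributes, so
$$\csm(\Sbb(2,1)^\circ)=[2,1]+2[2]+2[1,1]+3[1]+[0].$$
With the same weights, Theorem~\ref{mather} gives
$$\cma(\Sbb(2,1))=[2,1]+3[2]+3[1,1]+8[1]+6[0].$$
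\end{example}

The proofs rest on the observation that these classes are {\em traces\/}
of operators acting on polynomials in the {\em inverses\/} of the Chern
roots of $\cS^\vee$ (Theorems~\ref{trace} and~\ref{mtrace}, both valid for
all $\alpha$). We then compute the traces in the basis of Schubert
polynomials. The operators themselves are not new. The raising operator
and its weights are due to Gaetz and Gao \cite{GG20}, and its restriction
to $I_\alpha$ is due to Gaetz and Tung \cite{GT21}. The tableaux are those
of Edelman and Greene \cite{EG87}, and the corresponding lowering operators
were studied by Nenashev \cite{Nen}. For a rectangle,
Theorem~\ref{mather} is essentially Lascoux's formula \cite{Las78} for the
Chern class of a tensor product, applied to the tangent bundle of the
Grassmannian.

Chern-Mather classes of Schubert varieties were computed by Jones
\cite{Jon10}, whose use of small resolutions we follow, and by Mihalcea and
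Singh \cite{MS}; those formulas involve signs. The Pieri rules of Fan, Guo
and Xiong \cite{FGX} yield a positive rule for $\gamma_{\alpha,\beta}$ when
$\beta$ is a hook. On the geometric side, effectivity of CSM classes of
Schubert cells holds in every flag variety \cite{AMSS23}, and their
homogeneous components are classes of irreducible subvarieties
(\cite{Huh16}, \cite{LSY}). None of these positivity results is used below.

\section{Schubert polynomials and Bruhat chains}\label{ops}

\subsection{Notation}
We refer to \cite{Mac91} for the Schubert polynomials
$\fS_u(y_1,y_2,\dots)$ and the divided differences $\partial_i$. We use
plethystic notation for symmetric functions, with $H[Z]=\sum_k h_k[Z]$. The
letter $X$ denotes an auxiliary alphabet, and $\Lambda$ its ring of
symmetric functions.

Throughout, $y_i=x_i^{-1}$. For a Laurent series $f$ in $x_1,\dots,x_d$
with exponents bounded below, set
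$$\langle f\rangle=\langle f\rangle_d=\text{constant term of }
f\cdot\prod_{1\le i<j\le d}(1-x_j/x_i).$$
The product equals $y^\delta\prod_{i<j}(x_i-x_j)$, where
$\delta=(d-1,\dots,1,0)$. Hence $\langle x_ig\rangle=0$ whenever $g$ is
symmetric in $x_i,x_{i+1}$. Let divided differences act on the variables
$y$. Taking $g=y_if-y_i\partial_i(y_if)$, and then iterating, we get
\begin{equation}\label{sym}
\langle f\rangle=\langle\partial_i(y_if)\rangle,\qquad
\langle f\rangle=\langle\partial_{w_0}(y^\delta f)\rangle,
\end{equation}
where $w_0$ is the longest element of $S_d$.

We denote by $P_\alpha\subset\Qbb[y_1,\dots,y_d]$ the span of the monomials
$y^\nu$ with $0\le\nu_i\le\alpha_i$ for all $i$.

\begin{lemma}\label{vanish}
If $k>\alpha_i$ and $g\in\Qbb[[x_1,\dots,x_d]]$, then
$$\langle y^\alpha\,g\,h_k(x_i,\dots,x_d)\rangle=0.$$
\end{lemma}

\begin{proof}
We use induction on $d$. The inverse of $\prod_{j>i}(1-x_j/x_i)$ is
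$\sum_l h_l(x_{i+1},\dots,x_d)x_i^{-l}$. Therefore
$$h_k(x_i,\dots,x_d)\prod_{j>i}(1-x_j/x_i)\equiv x_i^k$$
modulo the ideal of $\Qbb[x_i^{\pm1},x_{i+1},\dots,x_d]$ generated by the
$h_l(x_{i+1},\dots,x_d)$ with $l>k$. The term $x_i^k$ contributes only
positive powers of $x_i$, since $k>\alpha_i$. The other terms are absent if
$i=d$. If $i<d$, take their constant terms in $x_1,\dots,x_i$. We are left
with expressions as in the statement, in the variables $x_{i+1},\dots,x_d$
and with $l>\alpha_{i+1}$. These vanish by induction.
\end{proof}

\subsection{The lowering operator}
Write $\bx=x_1+\dots+x_d$. For $g\in\Qbb[y_1,\dots,y_d]$, define a
polynomial $\xi_Xg$ with coefficients in $\Lambda$ by
\begin{equation}\label{defxi}
(\xi_Xg)(t_1,\dots,t_d)=\Big\langle g(y)\,H[X\bx]
\prod_{1\le i\le j\le d}\frac 1{1-t_ix_j}\Big\rangle.
\end{equation}
The coefficient of $t^\nu$ in the last product is
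$\prod_ih_{\nu_i}(x_i,\dots,x_d)$. So Lemma~\ref{vanish} shows that $\xi_X$
maps $P_\alpha$ to $\Lambda\otimes P_\alpha$; we simply say that it
preserves $P_\alpha$. Expanding the Vandermonde determinant in
\eqref{defxi} gives
\begin{equation}\label{det}
(\xi_Xy^\nu)(t)=\det\big(h_{\nu_i-i+j}[X+t_1+\dots+t_i]\big)_{1\le i,j\le d}.
\end{equation}
In particular, $\xi_Xg$ does not change when $d$ is increased.

\begin{prop}\label{lower}
For every permutation $u$,
$$\xi_X\fS_u=\sum_{w,\beta}a_\beta(u,w)\,s_\beta[X]\,\fS_w.$$
Further, $\xi_X\xi_{X'}=\xi_{X+X'}$.
\end{prop}

\begin{proof}
Let $F_f$ be the Stanley symmetric function of the permutation $f$. By
\cite{EG87}, the coefficient of $s_\beta$ in $F_f$ counts the increasing
tableaux of shape $\beta$ whose word is a reduced word for $f$. So the
right-hand side is $\sum F_f[X]\,\fS_w$, summed over factorizations $u=fw$
with $\ell(u)=\ell(f)+\ell(w)$. For $X=X_1+\dots+X_m$, the formula of
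\cite{BJS93} identifies this sum with
$\fS_{1^m\times u}(X_1,\dots,X_m,y)$. Thus we must show
\begin{equation}\label{shift}
(\xi_X\fS_u)(t)=\fS_{1^m\times u}(X_1,\dots,X_m,t).
\end{equation}

Suppose that the code of $u$ is a partition $\nu$. Then $\fS_u=y^\nu$, and
$1^m\times u$ is vexillary. By \cite{Wac85} its Schubert polynomial is the
flagged Schur function of shape $\nu$ with flag $(m+1,m+2,\dots)$, which is
\eqref{det}. Every Schubert polynomial is obtained from such a monomial by
divided differences. It is therefore enough to check that $\xi_X$ commutes
with $\partial_i$, and we may assume $i<d$.

The factor multiplying $g$ in \eqref{defxi} has the form
$(1-t_{i+1}x_i)\Omega$, where $\Omega$ is symmetric in $x_i,x_{i+1}$ and
also in $t_i,t_{i+1}$. Hence, by \eqref{sym},
$$\partial_i(\xi_Xg)=\langle g\,x_i\Omega\rangle
=\langle(\partial_ig)\Omega\rangle
=\langle(\partial_ig)(1-t_{i+1}x_i)\Omega\rangle=\xi_X(\partial_ig).$$
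This proves \eqref{shift}. The last assertion is the coproduct formula
$F_f[X+X']=\sum F_{f'}[X']F_{f''}[X]$, the sum being over length-additive
factorizations $f=f'f''$.
\end{proof}

\subsection{The raising operator}
Let
$$E_\alpha=\sum_{i\ge1}\Big(\alpha_iy_i-y_i^2\frac{\partial}{\partial y_i}
\Big).$$
Since $E_\alpha y^\nu=\sum_i(\alpha_i-\nu_i)y_iy^\nu$, this operator
preserves $P_\alpha$, and for $g\in P_\alpha$
\begin{equation}\label{exp}
e^{E_\alpha}g=\prod_{i}(1+y_i)^{\alpha_i}\cdot
g\Big(\frac 1{1+x_1},\dots,\frac 1{1+x_d}\Big).
\end{equation}
Indeed, for $g=y^\nu$ both sides equal
$\prod_iy_i^{\nu_i}(1+y_i)^{\alpha_i-\nu_i}$.

\begin{prop}\label{raise}
$E_\alpha\fS_u=\sum_{u\lessdot u'}\omega_\alpha(u,u')\,\fS_{u'}$.
\end{prop}

\begin{proof}
Choose $n>d$ with $u\in S_{n-1}$, and let $\rho=(n-1,\dots,1,0)$. Gaetz and
Gao (\cite{GG20}, Theorem~3.2) prove that
$$E_\rho\fS_u=\sum_{u\lessdot ur_{ij}}(1+2A)\,\fS_{ur_{ij}}.$$
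(They index Schubert polynomials by the inverse permutations, and describe
$1+2A$ as the distance between the codes of those inverses.) Now
$E_\alpha-E_\rho$ is multiplication by $\sum_{i\le n}(\alpha_i-n+i)y_i$. By
Monk's rule this adds $\alpha_i-\alpha_j-(j-i)$ to the coefficient of
$\fS_{ur_{ij}}$. The statement follows, as $j-i=A+B+1$.
\end{proof}

\subsection{Two positive subspaces}
Weights may be negative in general. The next two lemmas show that a chain
of nonzero weight starting in $I_\alpha$, or in $C_\alpha$ for nearly
strict $\alpha$, never leaves that set and meets only positive weights.

\begin{lemma}\label{posC}
Let $\alpha$ be nearly strict, $u\in C_\alpha$, and $u\lessdot u'$. Then
$\omega_\alpha(u,u')\ge0$, with equality if $u'\notin C_\alpha$. The
polynomials $\fS_u$, $u\in C_\alpha$, form a basis of $P_\alpha$.
\end{lemma}

\begin{proof}
Let $d$ be the number of nonzero parts of $\alpha$, and write $u'=ur_{ij}$.
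Passing from $u$ to $u'$ increases only the $i$-th entry of the code, and
$$c_i(u')=1+B+c_j(u).$$

Suppose $j\le d$. Then $B\le j-i-1\le\alpha_i-\alpha_j$, so the weight is
nonnegative. If $c_i(u')>\alpha_i$, then $B\ge\alpha_i-\alpha_j$. Both
inequalities are then equalities, so $A=0$ and the weight is $0$.

Suppose $j>d$. Then $c_j(u)=\alpha_j=0$ and $B\le c_i(u)\le\alpha_i$, so
the weight is again nonnegative. If $c_i(u')>\alpha_i$, then $B=\alpha_i$,
and we must show that $A=0$. An index $k$ counted by $A$ has $c_k(u)\ge1$,
so $k\le d$. At least $B-(k-i-1)$ of the indices counted by $B$ follow $k$.
Counting $j$ as well, we find
$$c_k(u)\ge 1+\alpha_i-(k-i-1)\ge1+\alpha_k,$$
a contradiction.

By Proposition~\ref{raise}, the span of the $\fS_u$ with $u\in C_\alpha$ is
stable under $E_\alpha$. Since $E_\alpha$ raises degrees, it is nilpotent
on this span. On the other hand, if $g$ has degree $m>\alpha_i$ in $y_i$,
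then $E_\alpha g$ has degree exactly $m+1$ in $y_i$, so no power of
$E_\alpha$ kills $g$. Hence the span is contained in $P_\alpha$. Both
spaces have dimension $\prod_i(\alpha_i+1)$.
\end{proof}

The second lemma is a form of a result of Gaetz and Tung \cite{GT21}. We
include a proof in our conventions.

\begin{lemma}\label{posI}
Let $\alpha$ be any partition, $u\in I_\alpha$, and $u\lessdot u'=ur_{ij}$.
If $w_\alpha(i)>w_\alpha(j)$, then $u'\in I_\alpha$ and
$\omega_\alpha(u,u')>0$. Otherwise $\omega_\alpha(u,u')=0$.
\end{lemma}

\begin{proof}
Write $w=w_\alpha$. Its code is a partition, so it avoids the pattern
$132$. Every index $k$ counted by $B$ satisfies $w(k)<w(i)$, and every
index counted by $A$ satisfies $w(k)>w(j)$.

If $w(i)>w(j)$, then $\alpha_i-\alpha_j=c_i(w)-c_j(w)\ge1+B$, so the weight
is positive. An inversion of $u'$ which is not an inversion of $u$ is
either $(i,j)$, or $(i,k)$ with $(j,k)\in\Inv(u)$, or $(k,j)$ with
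$(k,i)\in\Inv(u)$. All of these lie in $\Inv(w)$, by transitivity.

If $w(i)<w(j)$, then avoidance of $132$ forces $A=0$, so $B=j-i-1$. It also
excludes $w(i)<w(k)<w(j)$ for $k>j$. Therefore $\alpha_i-\alpha_j=j-i-1$,
and the weight is $0$.
\end{proof}

Let $U_\alpha$ be the span of the $\fS_u$ with $u\in I_\alpha$. It is
preserved by $E_\alpha$, by Lemma~\ref{posI}. It is also preserved by
$\xi_X$, because $a_\beta(u,w)\ne0$ implies $\Inv(w)\subset\Inv(u)$.

\section{Chern-Schwartz-MacPherson classes as traces}\label{CSM}

\subsection{The trace formula}
Define $R:P_\alpha\to P_\alpha$ by
$$(Rg)(y_1,\dots,y_d)=g(0,y_1,\dots,y_{d-1}).$$

\begin{theorem}\label{trace}
For every partition $\alpha$,
$$\sum_\beta\gamma_{\alpha,\beta}\,s_\beta[X]
=\Tr_{P_\alpha}\big(R\,\xi_X\,e^{E_\alpha}\big).$$
\end{theorem}

\begin{proof}
Theorem~3.6 of \cite{AM09} states that $\gamma_{\alpha,\beta}$ is the
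coefficient of $x^{\alpha+\delta}$ in the power series
$$\det\big(x_i^{\beta_j+d-j}\big)\cdot
\frac{\prod_i(1+x_i)^{\alpha_i+d-i}}{\prod_{i<j}(1+x_i-x_j)}.$$
Multiply by $s_\beta[X]$ and sum over $\beta$. By the Cauchy identity the
result is
$$\Big\langle H[X\bx]\prod_i(1+y_i)^{\alpha_i}
\prod_{i<j}\frac1{1-t_ix_j}\Big\rangle,
\qquad\text{where } t_i=\frac1{1+x_i}.$$
The last product is $\sum_\nu t^\nu k_\nu(x)$, with
$k_\nu=\prod_ih_{\nu_i}(x_{i+1},\dots,x_d)$. Each series
$t^\nu\prod_i(1+y_i)^{\alpha_i}$ lies in $y^\alpha\Qbb[[x]]$. So by
Lemma~\ref{vanish} we may discard all $\nu$ with $y^\nu\notin P_\alpha$. By
\eqref{exp}, what remains is
$$\sum_{y^\nu\in P_\alpha}
\big\langle(e^{E_\alpha}y^\nu)\,H[X\bx]\,k_\nu(x)\big\rangle.$$
Now regard the $t_i$ as independent variables, and evaluate \eqref{defxi}
at $(0,t_1,\dots,t_{d-1})$. This shows that
$\langle g\,H[X\bx]\,k_\nu\rangle$ is the coefficient of $y^\nu$ in
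$R\,\xi_Xg$. Hence the sum is the stated trace, computed in the monomial
basis.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{posC}, we may compute the trace in the basis $\fS_v$,
$v\in C_\alpha$. Proposition~\ref{raise} gives
$$e^{E_\alpha}\fS_v=\sum_uW_\alpha(v,u)\,\fS_u,$$
and by Lemma~\ref{posC} the contributing chains stay in $C_\alpha$ and have
positive weights. Next, $R\,\fS_{1\times v}=\fS_v$. If $w(1)\ne1$, then
$y_1$ divides $\fS_w$, so $R\,\fS_w=0$. By Proposition~\ref{lower}, the
diagonal entry indexed by $v$ is therefore
$$\sum_{u,\beta}W_\alpha(v,u)\,a_\beta(u,1\times v)\,s_\beta[X].$$
Summing over $v$ and applying Theorem~\ref{trace} completes the proof.\qed

\medskip
Note that the numbers $W_\alpha(v,u)$ occurring here are integers, by
\eqref{exp}.

\section{Chern-Mather classes and arbitrary cells}\label{Ma}

\subsection{}
Set $M_\alpha[X]=\Tr_{U_\alpha}(\xi_X\,e^{E_\alpha})$.

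\begin{theorem}\label{mtrace}
For every partition $\alpha$,
$\ \sum_\beta\eta_{\alpha,\beta}\,s_\beta[X]=M_\alpha[X]$.
\end{theorem}

Theorem~\ref{mather} follows by computing the trace in the basis $\fS_v$,
$v\in I_\alpha$, using Propositions~\ref{lower} and~\ref{raise} and
Lemma~\ref{posI}.

Both sides of Theorem~\ref{mtrace} equal $1$ for the empty diagram. We will
show that they satisfy the same recursion. If $\alpha$ is not empty, choose
a box of $\alpha$, in row $p$ and column $q$, for which $p+q$ is {\em as
large as possible.\/} This box is a corner, and $\alpha$ is the union of
the rectangle $(q^p)$ and the two diagrams
$$\sigma=(\alpha_1-q,\dots,\alpha_p-q),\qquad
\tau=(\alpha_{p+1},\dots,\alpha_d).$$
From now on $\bx=x_1+\dots+x_p$, $Y=y_1+\dots+y_p$, and $T=t_1+\dots+t_p$.

\subsection{A recursion for the trace}
Let $\Lambda_p$ be the ring of symmetric polynomials in $y_1,\dots,y_p$,
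and let $L\subset\Lambda_p$ be the span of the $s_\lambda$ with
$\lambda_1\le q$. We write elements of $U_\tau$ in the variables
$y_{p+1},\dots,y_d$.

\begin{lemma}\label{split}
Multiplication $U_\sigma\otimes\Lambda_p\otimes U_\tau\to
\Qbb[y_1,\dots,y_d]$ is injective, and it maps
$U_\sigma\otimes L\otimes U_\tau$ onto $U_\alpha$.
\end{lemma}

\begin{proof}
By maximality of $p+q$, the boxes $(i,c)$ of $\sigma$ satisfy $i+c\le p$,
and those of $\tau$ satisfy $i+c\le q$. So $w_\sigma\in S_p$ and
$w_\tau\in S_q$. Injectivity follows, since the $\fS_u$ with $u\in S_p$ are
a basis of $\Qbb[y_1,\dots,y_p]$ over $\Lambda_p$. Comparing codes, we also
see that
$$w_\alpha=(q+w_\sigma(1),\dots,q+w_\sigma(p),w_\tau(1),\dots,w_\tau(q)).$$
Thus $I_\alpha$ consists of the permutations in $S_{p+q}$ whose first $p$
entries are ordered as in an element of $I_\sigma$, and whose last $q$
entries are ordered as in an element of $I_\tau$. Hence
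$$\dim U_\alpha=\binom{p+q}p\dim U_\sigma\dim U_\tau
=\dim(U_\sigma\otimes L\otimes U_\tau).$$

It remains to show that $U_\alpha\subset U_\sigma\cdot L\cdot U_\tau$. The
Cauchy formula for the double Schubert polynomial of $w_\alpha$
(\cite{Mac91}, Chapter~VI) reads
$$\prod_{(i,c)\in\alpha}(y_i+z_c)
=\sum_{u\in I_\alpha}\fS_u(y)\,\fS_{uw_\alpha^{-1}}(z).$$
So $U_\alpha$ is spanned by the products
$\prod_ce_{k_c}(y_1,\dots,y_{\alpha^t_c})$, with one factor for each
column; likewise for $\sigma$ and $\tau$. The columns $c>q$ give an element
of $U_\sigma$. For $c\le q$, the factor is a sum of terms
$e_a(y_1,\dots,y_p)\,e_b(y_{p+1},\dots,y_{p+\tau^t_c})$. The product of
these $q$ factors lies in $L\cdot U_\tau$.
\end{proof}

\begin{lemma}\label{xisplit}
For $f\in U_\sigma$, $g\in\Lambda_p$ and $h\in U_\tau$,
$$\xi_X(fgh)(t,t')=\big\langle g(y)\,H[(X+T)\bx]\,
(\xi_{Y-T}f)(t)\,(\xi_{X+T-Y}h)(t')\big\rangle_p,$$
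where $t=(t_1,\dots,t_p)$ and $t'=(t_{p+1},\dots,t_d)$.
\end{lemma}

\begin{proof}
In \eqref{defxi}, take first the constant term in $x_{p+1},\dots,x_d$. The
factors linking these variables to the others are
$$\prod_{i\le p<j}\frac{1-y_ix_j}{1-t_ix_j}
=H[(T-Y)(x_{p+1}+\dots+x_d)].$$
So this step produces $(\xi_{X+T-Y}h)(t')$, which is symmetric in
$y_1,\dots,y_p$. Next,
$$\prod_{i\le j\le p}\frac1{1-t_ix_j}=H[T\bx]\prod_{j<i\le p}(1-t_ix_j).$$
By \eqref{sym} in $p$ variables, it now suffices to prove that
$$\partial_{w_0}\Big(f(y)\prod_{j<i\le p}(y_j-t_i)\Big)=(\xi_{Y-T}f)(t)$$
for every polynomial $f$. We have
$\partial_{w_0}y^\kappa=\det(h_{\kappa_j-p+l}[Y])_{j,l}$. So for $f=y^\nu$
the left-hand side is
$$\det\big(h_{\nu_j-j+l}[Y-t_{j+1}-\dots-t_p]\big)_{1\le j,l\le p}.$$
This is the right-hand side, by \eqref{det}.
\end{proof}

\begin{prop}\label{rec}
With $t_i=1/(1+x_i)$,
$$M_\alpha[X]=\Big\langle\prod_{i=1}^p(1+y_i)^q\cdot H[(X+T)\bx]\,
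M_\sigma[Y-T]\,M_\tau[X+T-Y]\Big\rangle_p.$$
\end{prop}

\begin{proof}
Treat the $t_i$ at first as independent variables, and expand
$$H[(X+T)\bx]\,M_\sigma[Y-T]\,M_\tau[X+T-Y]
=\sum_\lambda s_\lambda(t)\,k_\lambda(x).$$
Under the isomorphism of Lemma~\ref{split}, the Leibniz rule gives
$$e^{E_\alpha}=e^{E_\sigma}\otimes e^{E_{(q^p)}}\otimes e^{E_\tau}.$$
The matrix entries of $\xi_{Y-T}$ and $\xi_{X+T-Y}$ are symmetric in $t$.
So Lemma~\ref{xisplit} exhibits $\xi_X(fgh)$ as an element of
$U_\sigma\otimes\Lambda_p\otimes U_\tau$, and we may take the trace one
factor at a time. We obtain
$$M_\alpha[X]=\sum_{\lambda_1\le q}
\big\langle(e^{E_{(q^p)}}s_\lambda)\,k_\lambda\big\rangle_p.$$
By \eqref{exp} this is the stated formula, except that the terms with
$\lambda_1>q$ are missing. After the substitution $t_i=1/(1+x_i)$, the
series $s_\lambda(t)\prod_i(1+y_i)^q$ is $(y_1\cdots y_p)^q$ times a
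symmetric power series in $x$. It is therefore enough to show that
\begin{equation}\label{tail}
\big\langle(y_1\cdots y_p)^q\,b(x)\,k_\lambda(x)\big\rangle_p=0
\end{equation}
for $\lambda_1>q$ and every symmetric power series $b$.

Apply Lemma~\ref{xisplit} with $g=(y_1\cdots y_p)^q\in L$, and with
$\xi_{-X}h$ in place of $h$. Recall that $\xi_X$ preserves $U_\alpha$.
Extracting the coefficient of $s_\nu[X]$, we find that
$$\big\langle(y_1\cdots y_p)^q\,s_\nu(x)\,H[T\bx]\,
(\xi_{Y-T}f)(t)\,(\xi_{T-Y}h)(t')\big\rangle_p
\in U_\sigma\otimes L\otimes U_\tau$$
for all $\nu$, all $f\in U_\sigma$ and all $h\in U_\tau$. By linearity, we
may replace $s_\nu(x)$ by $b(x)H[X\bx]$, $f$ by $e^{E_\sigma}f$, and $h$ by
$\xi_Xe^{E_\tau}h$. Taking traces over $U_\sigma$ and $U_\tau$ then shows
that
$$\sum_\lambda s_\lambda\cdot
\big\langle(y_1\cdots y_p)^q\,b\,k_\lambda\big\rangle_p
\in\Lambda\otimes L,$$
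and this is \eqref{tail}.
\end{proof}

\subsection{Small resolutions, and proof of Theorem~\ref{mtrace}}
Let $V_\bullet$ be the complete flag defining $\Sbb(\alpha)$, and put
$F=V_{d-p+q}$. The induced flags give Schubert varieties
$$\Sbb(\tau)\subset G_{d-p}(F),\qquad\Sbb(\sigma)\subset G_p(V/F).$$
We construct $Z_\alpha\to\Sbb(\alpha)$ recursively, starting with a point
for the empty diagram. On $Z_\sigma\times Z_\tau$ we have the pull-backs
$\cS_\sigma\subset V/F$ and $\cS_\tau\subset F$ of the tautological
bundles. Let $\widetilde\cS_\sigma\subset V$ be the preimage of
$\cS_\sigma$. Then $\cW=\widetilde\cS_\sigma/\cS_\tau$ has rank $p+q$, and
we let
$$\rho:Z_\alpha=G_p(\cW)\longrightarrow Z_\sigma\times Z_\tau$$
be its Grassmann bundle. It parametrizes the $d$-planes lying between
$\cS_\tau$ and $\widetilde\cS_\sigma$, and thereby maps to $\Sbb(\alpha)$.

This construction selects one subspace for each corner of $\alpha$. It is
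Zelevinsky's resolution for an ordering of the corners $(i,c)$, or `peaks',
by weakly increasing height $i+c$. Resolutions for such orderings are small
(\cite{Zel83}; see also \cite{Per07}, and \cite{Pat}, \S2.3). By a theorem
of Jones (\cite{Jon10}, \S3), which relies on \cite{BFL90}, the Chern class
of any small resolution of $\Sbb(\alpha)$ pushes forward to
$\cma(\Sbb(\alpha))$. The Schur polynomials in the Chern roots of
$\cS^\vee$ are dual to the classes $[\Sbb(\beta)]$. Therefore
$$N_\alpha[X]:=\sum_\beta\eta_{\alpha,\beta}\,s_\beta[X]
=\int_{Z_\alpha}c(TZ_\alpha)\sum_\beta s_\beta[X]\,s_\beta(\cS^\vee).$$

Let $\cU=\cS/\cS_\tau$, and let $\bx$, $\ba$, $\bb$ be the alphabets of
Chern roots of $\cU^\vee$, $\cS_\sigma^\vee$, $\cS_\tau^\vee$. The Chern
polynomial of $\cW$ is $c_z(\cW)=H[z(\bb-\ba)]$. With $t_i=1/(1+x_i)$, the
relative tangent bundle has Chern class
$$c(T_\rho)=\frac{c(\cU^\vee\otimes\cW)}{c(\cU^\vee\otimes\cU)}
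=\prod_{i=1}^p(1+x_i)^q\cdot H[T\bx]\,H[T(\bb-\ba)].$$
For symmetric $\phi$, the Gysin formula for Grassmann bundles (see
\cite{DP17}) is
$$\rho_*\phi(x)=\Big\langle\phi(x)\prod_{i=1}^p
\frac{y_i^q}{c_{y_i}(\cW)}\Big\rangle_p
=\big\langle\phi(x)\,(y_1\cdots y_p)^q\,H[Y(\ba-\bb)]\big\rangle_p.$$
Since $\sum_\beta s_\beta[X]s_\beta(\cS^\vee)=H[X(\bx+\bb)]$, the product
of this class with $c(T_\rho)$ pushes forward to
$$\Big\langle\prod_{i=1}^p(1+y_i)^q\cdot H[(X+T)\bx]\,
H[(Y-T)\ba]\,H[(X+T-Y)\bb]\Big\rangle_p.$$
Multiply by $c(TZ_\sigma)c(TZ_\tau)$ and integrate over
$Z_\sigma\times Z_\tau$. The last two factors become $N_\sigma[Y-T]$ and
$N_\tau[X+T-Y]$. So $N_\alpha$ satisfies the recursion of
Proposition~\ref{rec}, and $N_\alpha=M_\alpha$ by induction on
$|\alpha|$.\qed

\subsection{Arbitrary cells}
The {\em binary word\/} of a partition $\mu=(\mu_1\ge\dots\ge\mu_d\ge0)$
has the letter $1$ in the $d$ positions $\mu_i+d+1-i$, and $0$ elsewhere.
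In a binary word of given finite length, we {\em match\/} letters $1$ with
later letters $0$ as one matches opening and closing parentheses.

\begin{defin}\label{mult}
Let $n_i=\alpha_i+d+1-i$ for $1\le i\le d+1$. For $\mu_1\le\alpha_1$, start
with the binary word of $\mu$, of length $n_1$. For $i=1,\dots,d$ in turn:
\begin{itemize}
\item choose one of the unmatched letters $1$, say the $k_i$-th of these
from the right, and change it to $0$;
\item truncate the word to length $n_{i+1}$, with the requirement that no
letter $1$ be removed.
\end{itemize}
Then $m_{\alpha,\mu}$ is the sum of $k_1\cdots k_d$ over all ways of
carrying out these $d$ steps. For all other $\mu$ we set
$m_{\alpha,\mu}=0$.
\end{defin}

\begin{proof}[Proof of Theorem~\ref{allcells}]
Let $\pi:\Vbb(\alpha)\to\Sbb(\alpha)$ be the resolution used in
\cite{AM09}. It parametrizes flags $S^1\subset\dots\subset S^d$ with
$\dim S^j=j$ and $S^{d+1-i}\subset V_{n_i}$. By Corollary~3.3 of that paper
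and the projection formula,
$$c(\cS^\vee)\cap\csm(\Sbb(\alpha)^\circ)
=\pi_*\big(c(T\Vbb(\alpha))\cap[\Vbb(\alpha)]\big).$$
This class is the image of the constructible function
$\varphi_\alpha(S)=\chi(\pi^{-1}(S))$ under MacPherson's transformation.
That transformation sends the local Euler obstruction $\Eu_\mu$ of
$\Sbb(\mu)$ to $\cma(\Sbb(\mu))$. So for the first assertion we must show
that $\varphi_\alpha=\sum_\mu m_{\alpha,\mu}\Eu_\mu$.

Regard a function on $G_d(\Cbb^n)$ which is constant on Schubert cells as a
linear form on the span of the binary words of length $n$ with $d$ letters
$1$. For such a word $\mu$, let $D(\mu)$ be the signed sum of words
obtained by replacing each matched pair $10$ by $10-01$. We use the
following known fact:
\begin{quote}
the coefficient of $\Eu_\mu$ in a function $\varphi$ is $\varphi(D(\mu))$.
\end{quote}
Indeed, the values of $\Eu_\mu$ are the Kazhdan-Lusztig polynomials of the
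Grassmannian evaluated at $1$ \cite{BFL90}, and this is the formula for the
inverse of their matrix (\cite{Bre02}; \cite{BS10}, \S5).

Let $\epsilon$ send a word to the sum of all words obtained by changing one
$1$ to $0$, and put $\alpha'=(\alpha_2,\dots,\alpha_d)$. Counting torus
fixed points in the fibers of $\pi$ gives
$\varphi_\alpha=\varphi_{\alpha'}\circ\epsilon$ on words of length $n_1$.

We compute $\epsilon D(\mu)$ as in the graphical calculus of \cite{FK97}.
Since $\epsilon(10-01)=0$, only the unmatched letters of $\mu$ contribute.
They read $0^a1^b$ for some $a,b$. For $1\le j\le b$, let $\nu_j$ and $D_j$
be obtained from $\mu$ and $D(\mu)$, respectively, by changing the $j$-th
unmatched $1$ from the left to $0$. The word $\nu_j$ has all the matched
pairs of $\mu$. If $j>1$ it has one more, joining the new $0$ to the
$(j-1)$-st unmatched $1$. Hence $D(\nu_j)=D_j-D_{j-1}$, with $D_0=0$, and
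$$\epsilon D(\mu)=\sum_{j=1}^bD_j=\sum_{j=1}^b(b+1-j)\,D(\nu_j).$$
Now $\varphi_{\alpha'}(D(\nu_j))$ is the coefficient of $\Eu_{\nu_j}$ in
$\varphi_{\alpha'}$. As $\varphi_{\alpha'}$ is supported on
$G_{d-1}(V_{n_2})$, this coefficient vanishes unless all letters $1$ of
$\nu_j$ lie in the first $n_2$ positions. In that case it may be computed
in $G_{d-1}(V_{n_2})$. This is the recursion in Definition~\ref{mult}, so
the first assertion follows by induction on $d$.

Finally, suppose that $\alpha$ and $\beta$ have exactly $d$ nonzero parts.
Proposition~4.1 of \cite{AM09} states that
$$c_d(\cS^\vee)\cap\csm(\Sbb(\alpha)^\circ)
=c(\cS^\vee)\cap\csm(\Sbb(\alpha^-)^\circ).$$
By Pieri's formula, the coefficient of $[\Sbb(\beta^-)]$ on the left is
$\gamma_{\alpha,\beta}$. On the right it is
$\sum_\mu m_{\alpha^-,\mu}\,\eta_{\mu,\beta^-}$, and Theorem~\ref{mather}
gives the stated formula.
\end{proof}

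\begin{example}
For $\alpha=(3,3)$ we have $\alpha^-=(2,2)$. Only the words $0011$ and
$0110$ survive the procedure of Definition~\ref{mult}, each with
multiplicity $1$. So
$\gamma_{(3,3),\beta}=\eta_{(2,2),\beta^-}+\eta_{(1,1),\beta^-}$ when
$\beta$ has two rows. For instance, $\gamma_{(3,3),(2,1)}=12+3=15$.
\end{example}

\subsection{The remaining coefficients}\label{limits}
Theorem~\ref{trace} holds for every $\alpha$, but Lemma~\ref{posC} does
not. If $\alpha_1=\alpha_2=\alpha_3\ge1$, then $2143\in C_\alpha$, and the
cover $2143\lessdot4123$ has weight $-1$. A basis of $P_\alpha$ in which
$R$, $E_\alpha$ and the Schur coefficients of $\xi_X$ all have explicit
nonnegative matrices would extend Theorem~\ref{main} to $\alpha$. We do not
know whether such a basis always exists.

\end{document}
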